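\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Critical fluctuations at bounded degree]{Universal critical fluctuations for interacting diffusions on graphs of bounded degree}
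\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider non-exchangeable diffusions whose interaction matrix lies within a small but fixed distance, in operator norm, of the mean field matrix. Random regular graphs of large fixed degree are an example, and on them propagation of chaos fails. We prove that, near any critical equilibrium of the McKean--Vlasov equation, the $n$-particle system nevertheless has a finite-dimensional order parameter whose drift is autonomous up to an error $n^{-1+\kappa}$, with $\kappa>0$ arbitrarily small. This drift is $C^r$-close to the mean field center manifold dynamics. Consequently, supercritical pitchfork and Hopf bifurcations become phase transitions of the network, at a shifted critical point and with the mean field exponents. In a window of width $n^{-1/2}$, the empirical measure has non-Gaussian fluctuations of size $n^{-1/4}$, which follow a cubic stochastic differential equation on the time scale $n^{1/2}$. Reversibility is not assumed. The proof rests on an exact representation of response functions of all orders by random product distributions.
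\end{abstract}
\maketitle

\section{Introduction}

Let $X^1,\dots,X^n$ be diffusions on the torus $\T^d=(\R/2\pi\mathbb Z)^d$ solving
\begin{equation}\label{eq:X}
\dd X^i_t=\sum_{j=1}^n\xi_{ij}\,b^\lambda(X^i_t,X^j_t)\,\dd t+\sigma\,\dd B^i_t .
\end{equation}
The Brownian motions are independent, $\sigma>0$, and the smooth kernel $b^\lambda$ depends on a parameter $\lambda$, such as a coupling strength. The matrix $\xi$ is stochastic, so a self-interaction can be included in $b^\lambda$. The example to keep in mind is $\xi_{ij}=\mathbf 1_{\{i\sim j\}}/m$ on an $m$-regular graph, where $m$ \emph{does not grow with $n$}. We study the empirical measure $\mu^n_t=\frac1n\sum_i\delta_{X^i_t}$ near a phase transition.

\subsection{The exchangeable mean field case}
On the complete graph, $\mu^n$ converges to the solution of the McKean--Vlasov equation
\begin{equation}\label{eq:MKV}
\partial_t\mu_t=\tfrac{\sigma^2}2\Delta\mu_t-\nabla\cdot\big(b^\lambda[\mu_t]\,\mu_t\big),
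\qquad b^\lambda[\mu](x):=\langle\mu,b^\lambda(x,\cdot)\rangle ,
\end{equation}
and on bounded time intervals its fluctuations are Gaussian and of size $n^{-1/2}$ \cite{FM}. When an equilibrium of \eqref{eq:MKV} loses stability, the Gaussian description breaks down at large times. For a double-well model at its critical point, Dawson \cite{Daw} showed that the fluctuations grow to size $n^{-1/4}$, concentrate on the critical mode, and evolve on the time scale $n^{1/2}$. The limit is the case $s=0$ of the Landau equation
\begin{equation}\label{eq:Landau}
\dd\zeta_u=\big(\alpha s\,\zeta_u-\beta|\zeta_u|^2\zeta_u\big)\dd u+\varsigma\,\dd W_u ,
\end{equation}
in which $s$ is the distance to the critical point in units of $n^{-1/2}$.

\subsection{The non-exchangeable setting}
How sparse can a network be and still have the fluctuations of the complete graph? For diffusions in $\R^d$ and bounded times, Shkolnikov and Yeung \cite{SY} obtain the mean field Gaussian limit on all $m$-regular graphs with $m\gg\sqrt n$. For the static Ising model on regular graphs with a spectral gap, Deb and Mukherjee \cite{DM} obtain the mean field limit laws, including the critical one, above the same threshold up to a logarithm. Both papers show that the scale $\sqrt n$ is a real barrier if the centering is taken from the mean field model.

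Universality in the sense of statistical physics asks for more. The location of a critical point should depend on the network, but the exponents and the scaling limit should not, even at bounded degree. The usual tools do not reach this regime. Neighboring particles stay correlated, and $\mu^n$ does not converge to a solution of \eqref{eq:MKV}. Its drift differs from the mean field drift by an error that does not vanish as $n\to\infty$, whereas \eqref{eq:Landau} depends on the drift at order $n^{-3/4}$.

\subsection{Summary of main results}
We assume that $\xi$ is within a fixed small distance $\eps$ of the mean field matrix in operator norm. For random $m$-regular graphs one can take $\eps=2/\sqrt m$.

Theorem \ref{thm:red} is a center manifold theorem for the particle system. If an equilibrium of \eqref{eq:MKV} has $p$ neutral modes and no unstable ones, then there is an $\R^p$-valued function $Z$ of the configuration such that, near the equilibrium,
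\[
\dd Z(X_t)=V_\xi\big(Z(X_t),\lambda\big)\,\dd t+O(n^{-1+\kappa})\,\dd t+\text{noise of size }n^{-1/2}.
\]
The empirical measure and the noise covariance are asymptotically functions of $Z$. The vector field $V_\xi$ is within $O(\eps)$ in $C^r$ of its mean field counterpart, so it inherits every local bifurcation that is stable under $C^r$ perturbations.

Theorem \ref{thm:crit} draws the consequences for pitchfork and Hopf bifurcations. Each network has its own critical point $\lambda^c_n$. Above it, the order parameter has size $(\lambda-\lambda^c_n)^{1/2}$. At $\lambda=\lambda^c_n+s/\sqrt n$, the rescaled fluctuations converge to the solution of \eqref{eq:Landau}. In particular, we obtain the dynamic and static critical scaling limits of the Kuramoto (XY) model on every sufficiently good regular expander.

\subsection{Overview of proof strategy}
Write $\xi$ as the mean field matrix plus a remainder $A$, and replace the mean field part of the drift by a prescribed input. In the resulting \emph{driven} system the particles interact only through $A$. The absolute row sums of $A$ are of order one, so this interaction is not weak in the sense of Dobrushin. It is, however, small on $\ell^q$ for $1<q<\infty$.

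To use this, we write the derivatives of the law of the driven system as expectations of random product distributions. The factors solve one-particle Fokker--Planck equations with a small complex-valued noise, whose covariations reproduce the correlations between particles exactly. Estimates in $\ell^q$ then show that the response to the input is smooth and has exponentially fading memory, uniformly in $n$ (Proposition \ref{prop:resp}).

Feeding the mean empirical measure back as the input gives a deterministic equation, namely \eqref{eq:MKV} with a small memory term. We construct its center manifold. To define $Z(x)$, we run this equation from the configuration $x$ for a time of order $\log n$, and then flow back along the manifold for the same time. The generator of \eqref{eq:X} acts on such functions almost as a time derivative, which gives the closed equation for $Z$.

\subsection{Related literature}
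\subsubsection{Critical fluctuations}
The static limit laws for mean field models go back to Ellis and Newman \cite{EN}. Dynamical results following \cite{Daw} include \cite{CE}, the Kuramoto model in \cite{CD}, and a Hopf point in \cite{DT}. In all of these the number of neighbors diverges. At bounded degree, the Ising model has been studied through its special structure: see \cite{DGH} for static exponents, \cite{Can} for an annealed limit law, and \cite{PS} for polynomial mixing bounds. Bauerschmidt, Bodineau and Dagallier \cite{BBD} prove log-Sobolev inequalities for continuous spins up to the mean field critical point on expanders of diverging degree, and point to critical behavior at large finite degree as a natural next problem. We know of no earlier critical scaling limit for \eqref{eq:X} at bounded degree.

\subsubsection{Non-exchangeable systems}
Besides \cite{SY}, see \cite{CLP} for Gaussian fluctuations on random graphs and \cite{LYZ} for quantitative propagation of chaos. Coppini \cite{Cop} shows that the noncritical Kuramoto model stays near its stable equilibria for long times when the degree diverges. At bounded degree, the finite-time limit is described in \cite{LRW,ORS}. Its long-time behavior and phase transitions are among the open questions in \cite{Ram}. See \cite{LZ,HR} for work on gradient systems.

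\subsubsection{Methods}
Separating one macroscopic mode from a spectrally small remainder is a standard step for Gibbs measures, as in \cite{BBD}. Averages of stochastic product states are used in quantum many-body physics \cite{CCD}. The representation below is a version of that idea for Taylor coefficients, where the equations are triangular and cannot blow up. The manifold is built by the Lyapunov--Perron method \cite{Hen,VI}. Applying It\^o's formula to an asymptotic phase follows \cite{Kat}, and \cite{LP} in the mean field setting.

\subsection{Organization of the paper}
Section \ref{sec:main} contains the results and examples, and Section \ref{sec:prelim} some standard estimates. The driven system is analyzed in Section \ref{sec:resp} and the equation with memory in Section \ref{sec:red}. Sections \ref{sec:pf1} and \ref{sec:pf2} prove the two theorems.

\section{Assumptions and main results}\label{sec:main}

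\subsection{Notations}
We write $\|f\|_s=\|(1-\Delta)^{s/2}f\|_{L^2(\T^d)}$, and $\cH^s$ for the space of distributions of total mass zero for which this norm is finite. For a configuration $x\in(\T^d)^n$, let $\mu^x=\frac1n\sum_i\delta_{x_i}$. For a vector $v=(v^1,\dots,v^n)$ with entries in a normed space, let $|v|_q=(\frac1n\sum_i\|v^i\|^q)^{1/q}$. The unnormalized Euclidean norm is $|\cdot|$. The generator of \eqref{eq:X} is $L$.

\subsection{Assumptions}
\begin{assumption}\label{as:main}\leavevmode
\begin{enumerate}[(i)]
\item The matrix $\xi$ is stochastic with zero diagonal, its column sums are at most $K$, and
\begin{equation}\label{eq:gap}
\big\|\xi-\tfrac1n\mathbf 1\mathbf 1^\top\big\|_{\ell^2\to\ell^2}\le\eps .
\end{equation}
\item The parameter $\lambda$ is finite-dimensional, and $b^\lambda(x,y)\in\R^d$ is smooth in $(\lambda,x,y)$.
\item The probability measure $\gamma$ is a stationary solution of \eqref{eq:MKV} at $\lambda=0$. The linearization
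\[
\LL m=\tfrac{\sigma^2}2\Delta m-\nabla\cdot\big(b^0[\gamma]\,m+b^0[m]\,\gamma\big),
\]
acting on distributions of mass zero, has no eigenvalue with positive real part.
\end{enumerate}
\end{assumption}

The measure $\gamma$ has a smooth positive density. On each $\cH^s$, the operator $\LL$ generates an analytic semigroup and has compact resolvent. Let $\Pi$ be its spectral projection for the eigenvalues on the imaginary axis. We identify the range of $\Pi$ with $\R^p$, so that $\Pi m=\langle m,\psi\rangle$ for a smooth $\psi:\T^d\to\R^p$. The matrix
\[
\Sigma:=\big(\sigma^2\langle\gamma,\nabla\psi_a\cdot\nabla\psi_{a'}\rangle\big)_{a,a'\le p}
\]
is positive definite.

A \emph{center manifold} of \eqref{eq:MKV} is a pair of $C^r$ maps $M(z,\lambda)$ and $V(z,\lambda)$, $z\in\R^p$, such that $\Pi M(z,\lambda)=z$, $M(z,0)=z+O(|z|^2)$, and $\gamma+M(z_t,\lambda)$ solves \eqref{eq:MKV} whenever $\dot z_t=V(z_t,\lambda)$ and $(z_t,\lambda)$ is small. A \emph{symmetry} is an isometry $O$ of $\T^d$, with linear part $O'$, which preserves $\gamma$ and satisfies $b^\lambda(Ox,Oy)=O'b^\lambda(x,y)$ for all $\lambda$. Symmetries act on configurations, on distributions, and hence on $\R^p$.

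\subsection{Main results}
\begin{theorem}[Reduction]\label{thm:red}
Fix an integer $r\ge3$ and $\kappa\in(0,\frac14)$, and put $k=r+d+2$. There are $\delta,\eps_0,C>0$ and a center manifold $(M,V)$, depending only on $(b,\sigma,\gamma,K,r,\kappa)$, with the following property. Suppose Assumption \ref{as:main} holds with $\eps\le\eps_0$. Then there are maps $V_\xi$, $M_\xi$, $\Sigma_\xi$ on $\R^p\times\{|\lambda|\le\delta\}$, with values in $\R^p$, $\cH^{-k}$, $\R^{p\times p}$, and for each $|\lambda|\le\delta$ there is $Z\in C^2((\T^d)^n;\R^p)$, satisfying {\rm(i)--(v)} below. We write
\[
\Gamma=n\sigma^2\,\nabla Z\,\nabla Z^\top,\qquad \cU=\{x:\|\mu^x-\gamma\|_{-k}<\delta\},\qquad\tau=\inf\{t:X_t\notin\cU\}.
\]
\begin{enumerate}[\rm(i)]
\item $\|V_\xi-V\|_{C^r}+\|M_\xi-M\|_{C^r}\le C\eps$, and $\Pi M_\xi(z,\lambda)=z$.
\item $|Z|+|\Gamma|\le C$, and
\begin{equation}\label{eq:closed}
\big|LZ(x)-V_\xi(Z(x),\lambda)\big|\le Cn^{-1+\kappa},\qquad x\in\cU .
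\end{equation}
Moreover, $(Z(x),\Gamma(x))\to(0,\Sigma)$ as $\eps+|\lambda|+\|\mu^x-\gamma\|_{-k}\to0$.
\item With probability tending to one as $n\to\infty$, for all $t\in[C\log n,n]$ with $t<\tau$,
\[
\big\|\mu^n_t-\gamma-M_\xi(Z(X_t),\lambda)\big\|_{-k}\le Cn^{-1/2+\kappa}.
\]
\item $\Sigma_\xi$ is bounded and has a modulus of continuity independent of $n$ and $\xi$. As $n\to\infty$,
\[
\sup_{C\log n\le t\le n}\E\big[|\Gamma(X_t)-\Sigma_\xi(Z(X_t),\lambda)|\,\mathbf 1_{\{t<\tau\}}\big]\to0 .
\]
\item $V_\xi$, $M_\xi$, $\Sigma_\xi$ and $Z$ are equivariant under every symmetry.
\end{enumerate}
All limits are uniform in $\xi$, in $\lambda$, and in the initial law of \eqref{eq:X}.
\end{theorem}

For the second theorem we take $r=6$ and $\kappa=1/8$, and identify $\R^2$ with $\mathbb C$.

\begin{assumption}\label{as:bif}
The parameter $\lambda$ is real, and one of the following holds.
\begin{enumerate}
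\item[(P)] \emph{Pitchfork.} We have $p\in\{1,2\}$, every orthogonal map of $\R^p$ is induced by a symmetry, and, for some $\alpha,\beta>0$,
\[
V(z,\lambda)=\alpha\lambda z-\beta|z|^2z+O(\lambda^2|z|+|\lambda||z|^3+|z|^4).
\]
In this case we set $\omega=0$.
\item[(H)] \emph{Hopf.} We have $p=2$ and $\LL z=\ii\omega z$ with $\omega>0$. Up to a remainder of the same form, the Poincar\'e normal form of $V$ is $(\ii\omega+\alpha\lambda)z-\beta|z|^2z$, with $\re\alpha>0$ and $\re\beta>0$.
\end{enumerate}
\end{assumption}

These are the usual nondegeneracy conditions, and they involve \eqref{eq:MKV} only. By the reduction principle for center manifolds \cite[Chapter 6]{Hen}, they imply that $\gamma$ is asymptotically stable for \eqref{eq:MKV} at $\lambda=0$. Let $\mathcal K$ be any compact set of probability measures in its basin of attraction, and let $\varsigma^2=\tr\Sigma/p$.

\begin{theorem}[Critical fluctuations]\label{thm:crit}
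Under Assumption \ref{as:bif}, there are $\eps_1,\delta_1,C>0$ such that the following holds. Let $(\xi^n)$ be a sequence of matrices satisfying Assumption \ref{as:main} with a fixed $\eps\le\eps_1$. Then $\xi^n$ determines a critical point $\lambda^c_n$, centerings $\gamma_n(\lambda)\in\gamma+\cH^{-k}$, constants $\omega_n,\alpha_n,\beta_n,\varsigma_n$, and a linear map $I_n:\R^p\to\cH^{-k}$, with
\[
|\lambda^c_n|+\|\gamma_n(\lambda^c_n)-\gamma\|_{-k}+|\omega_n-\omega|+|\alpha_n-\alpha|+|\beta_n-\beta|+\|I_n-\mathrm{id}\|\le C\eps ,
\]
and with $\limsup_n|\varsigma_n-\varsigma|$ bounded by a quantity that is less than $\varsigma/2$ and tends to zero with $\eps$. In case {\rm(P)}, $\omega_n=0$ and $\alpha_n,\beta_n$ are real.

Run \eqref{eq:X} with parameters $|\lambda_n|\le\delta_1$ such that $\sqrt n(\lambda_n-\lambda^c_n)\to s\in[-\infty,\infty]$, from any initial laws with $\PP(\mu^n_0\in\mathcal K)\to1$. Let $T_n/\sqrt n\to\infty$ and $\log T_n=o(n)$, and set
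\[
\eta^n_u:=\mu^n_{T_n+\sqrt n\,u}-\gamma_n(\lambda_n).
\]
\begin{enumerate}[\rm(i)]
\item If $s=-\infty$, then $n^{1/4}\|\eta^n_0\|_{-k}\to0$ in probability.
\item If $s=+\infty$, then $\|\eta^n_0\|_{-k}/\sqrt{\lambda_n-\lambda^c_n}$ is tight in $(0,\infty)$.
\item If $s\in\R$, there are $\R^p$-valued processes $\zeta^n$ such that
\[
\big\|n^{1/4}\eta^n_u-I_n\big(e^{\ii\omega_n\sqrt n\,u}\zeta^n_u\big)\big\|_{-k}\to0
\]
in probability, locally uniformly in $u\in\R$. Along any subsequence on which $(\alpha_n,\beta_n,\varsigma_n)$ converges, $\zeta^n$ converges in law in $C(\R;\R^p)$ to the stationary solution of \eqref{eq:Landau} with the limiting coefficients, where $W$ is a standard Brownian motion in $\R^p$.
\end{enumerate}
\end{theorem}

The stationary density of \eqref{eq:Landau} is proportional to
$\exp\{\varsigma^{-2}(s\re\alpha\,|z|^2-\frac12\re\beta\,|z|^4)\}$.
In case (P), a deterministic rescaling of $\zeta$, $u$ and $s$ sets all three coefficients equal to one. After this rescaling no subsequence is needed, and the limit depends only on $p$.

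\begin{remark}
The initial condition may depend on the graph. Some geometric hypothesis beyond a large degree is necessary: a disjoint union of cliques of fixed size has no phase transition, and two-dimensional Kac models have a different critical limit \cite{MW}. We do not determine the largest admissible $\eps$, and Erd\H{o}s--R\'enyi graphs of bounded mean degree are not covered.
\end{remark}

\subsection{Examples}
\begin{example}
For an $m$-regular graph, \eqref{eq:gap} says that all adjacency eigenvalues but the top one have modulus at most $\eps m$. Thus $\eps=2/\sqrt m$ is admissible for non-bipartite Ramanujan graphs and, with probability tending to one, for random $m$-regular graphs \cite{Fri}. Both theorems apply to these graphs, in the quenched sense, for every fixed $m\ge m_0$.
\end{example}

\begin{example}[Kuramoto and XY models]
Let $d=\sigma=1$ and $b^\lambda(x,y)=J\sin(y-x)$ with $J=1+\lambda$. The coefficients $\hat\mu_j=\langle\mu,e^{\ii jx}\rangle$ of a solution of \eqref{eq:MKV} satisfy
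\[
\partial_t\hat\mu_j=-\tfrac{j^2}2\hat\mu_j+\tfrac{jJ}2\big(\hat\mu_1\hat\mu_{j-1}-\hat\mu_{-1}\hat\mu_{j+1}\big).
\]
Take $\gamma$ uniform and $z=\hat\mu_1$. To leading order $\hat\mu_2=z^2/2$ on the center manifold, so (P) holds with $p=2$ and $(\alpha,\beta,\varsigma^2)=(\frac12,\frac14,\frac12)$. At $J=1$ the free energy is a strict Lyapunov function and $\gamma$ is the only equilibrium \cite{BGP}. Hence $\mathcal K$ can be the set of all probability measures.

On an $m$-regular graph we may therefore start from the invariant law, which is the XY Gibbs measure with density proportional to $\exp(\frac{2J}m\sum_{\{i,j\}:\,i\sim j}\cos(x_i-x_j))$. Put $J_n=1+\lambda^c_n$. At $J=J_n+s/\sqrt n$, the stationary process
\[
n^{-3/4}\sum_{j=1}^n\exp\big(\ii X^j_{\sqrt n\,u}\big)
\]
has the limit \eqref{eq:Landau}. In particular, the magnetization under the Gibbs measure has a quartic limit law.

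The shift of the critical point cannot be omitted. XY correlations are bounded by Ising correlations at half the coupling \cite{AS}, and these are bounded by sums over self-avoiding walks \cite{Fis}. So the susceptibility stays bounded if $(m-1)\tanh(J/m)$ stays bounded away from one from below. For fixed $m$, it follows that $\liminf_nJ_n\ge m\operatorname{artanh}\frac1{m-1}>1+\frac1m$.
\end{example}

\begin{example}
The non-reversible kernel $J\sin(y-x+\phi)$, with $0<\phi<\pi/2$, $\sigma=1$ and $J=\lambda+1/\cos\phi$, satisfies (H). The same computation gives $\omega=\frac12\tan\phi$, $\alpha=\frac12e^{\ii\phi}$ and $\beta=[4(1+\ii\omega)\cos^2\phi]^{-1}$. Condition (H) requires no symmetry, and it persists under small smooth perturbations of the kernel after adjusting $\gamma$ and the origin of $\lambda$.
\end{example}

\section{Additional notations and preliminaries}\label{sec:prelim}

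Set $R=r+2$, so that $k=R+d$, and $\bar q=\max(2R,16/\kappa)$. The map $y\mapsto\delta_y$ is then $C^R$ for the norm $\|\cdot\|_{-k}$. Constants never depend on $n$, $\xi$, $\eps\le1$ or $\lambda$, and they depend on a time horizon only when this is indicated by a subscript. A smooth function $g$ on $(\T^d)^n$ is called \emph{regular} if all its derivatives of orders $1,\dots,k$ in any single variable $x_i$ are bounded by $1/n$.

Let $A_{ij}=\xi_{ij}-1/n$ for $i\ne j$, and $A_{ii}=0$. The diagonal entries in \eqref{eq:gap} show that $\eps\ge1/n$, so $A$ has norm at most $2\eps$. The matrix $(|A_{ij}|)$ has bounded row and column sums, and is therefore bounded on every $\ell^q$. By the Riesz--Thorin theorem, for vectors $U$ with entries in a Hilbert space and for $1/\bar q\le1/q\le1-1/\bar q$,
\begin{equation}\label{eq:A}
|AU|_2\le2\eps|U|_2,\qquad |AU|_q\le C\eps^{2/\bar q}|U|_q,\qquad\max_i\sum_jA_{ji}^2\le4\eps^2 .
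\end{equation}

Given a time interval $I$, we write
\[
\cX(U)=\sup_I\|U\|_{-k}+\Big(\int_I\|U\|_{-k+1}^2\Big)^{1/2},\qquad
\cY(f,g)=\Big(\int_I\|f\|^2_{-k-1}+\|g\|_{-k}^2\Big)^{1/2}.
\]
Here $g$ is a sequence of distributions, and $\|g\|^2_{-k}$ is the sum of their squared norms. The next two lemmas are standard and are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:one}
Let $D_t$ be a progressively measurable real vector field on $\T^d$, bounded in $C^{k+2}$ by a constant. Let $\mathcal W$ be a sequence of independent Brownian motions. For data of mass zero, consider
\[
\dd U=\big(\tfrac{\sigma^2}2\Delta U-\nabla\cdot(DU)+f\big)\dd t+g\,\dd\mathcal W .
\]
\begin{enumerate}[\rm(i)]
\item There is $T$, depending only on $d,k,\sigma$ and the bound on $D$, such that $\|U_T\|_{-k}\le\frac14\|U_0\|_{-k}$ when $f=0$ and $g=0$.
\item For progressively measurable $f,g$ with $\cY(f,g)<\infty$, there is a unique solution on $I=[0,T]$. For $1\le q\le\bar q$,
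\[
\E\,\cX(U)^q\le C\,\E\big[\|U_0\|_{-k}^q+\cY(f,g)^q\big].
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:finite}
Let $X_0=x$ and $|\lambda|\le1$, and let $\mu_t$ solve \eqref{eq:MKV} with parameter $0$ and $\mu_0=\mu^x$. For every $T$ and $n\ge\eps^{-2}$, with probability at least $1-\exp(-n\eps^4/C_T)$,
\[
\sup_{t\le T}\|\mu^n_t-\mu_t\|_{-k}\le C_T(\eps+|\lambda|).
\]
\end{lemma}

\section{Response estimates}\label{sec:resp}

Fix a starting time $s$, a configuration $x$, a parameter $|\lambda|\le1$, and a deterministic continuous path $h$ in the unit ball of $\cH^{-k}$. The \emph{driven system} is
\begin{equation}\label{eq:Y}
\dd Y^i_t=\Big(b^\lambda[\gamma+h_t](Y^i_t)+\sum_jA_{ij}b^\lambda(Y^i_t,Y^j_t)\Big)\dd t+\sigma\,\dd B^i_t,\qquad Y_s=x .
\end{equation}
By It\^o's formula, $\bar\mu_t=\E\mu^{Y_t}$ solves
\begin{equation}\label{eq:mean}
\partial_t\bar\mu_t=\tfrac{\sigma^2}2\Delta\bar\mu_t-\nabla\cdot\big(b^\lambda[\gamma+h_t]\bar\mu_t\big)+\cE_t ,
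\end{equation}
where $\cE_t=\cE_t(x;h)\in\cH^{-k-1}$ is given by
\[
\langle\cE_t,\phi\rangle=\frac1n\sum_{i,j}A_{ij}\,\E\big[b^\lambda(Y^i_t,Y^j_t)\cdot\nabla\phi(Y^i_t)\big].
\]
The noise in \eqref{eq:Y} is additive. So, by smooth dependence for ordinary differential equations, $\cE$ is a $C^R$ function of $(x,h,\lambda)$ on bounded time intervals. We need bounds on its derivatives that are uniform in $n$ and in time.

Let $0\le\ell\le R$, and consider a family of data indexed by $\theta\in\R^\ell$ near zero. We take $x(\theta)=x+\sum_l\theta_lv_l$ with $v_l\in(\R^d)^n$, an affine $\lambda(\theta)$, and $h(\theta)$ of class $C^\ell$. For $S\subset[\ell]=\{1,\dots,\ell\}$, write $\theta_S=\prod_{l\in S}\theta_l$, and let $\partial_S$ be the mixed derivative in $(\theta_l)_{l\in S}$ at zero. Choose exponents with
\begin{equation}\label{eq:exp}
1<q_l\le\bar q,\qquad\sum_l1/q_l\le1-1/\bar q .
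\end{equation}
For a constant $c>0$, define $\|h\|^*_t=\sup_{s\le u\le t}e^{-c(t-u)}\|h_u\|_{-k}$ and
\[
N_S(t)=e^{-c(t-s)}\prod_{l\in S}|v_l|_{q_l}+\|\partial_Sh\|^*_t+|\partial_S\lambda|,\qquad
\bar N_S(t)=\sum_{\mathfrak p}\prod_{S'\in\mathfrak p}N_{S'}(t).
\]
The sum runs over the partitions $\mathfrak p$ of $S$, and $\bar N_\emptyset=1$.

\begin{proposition}\label{prop:resp}
There are $c,C>0$ such that the following hold for all sufficiently small $\eps$ and all $t\ge s$.
\begin{enumerate}[\rm(i)]
\item $\|\partial_{[\ell]}\cE_t\|_{-k-1}\le C\bar N_{[\ell]}(t)$. If $\sum_l1/q_l\le1/2$, the bound improves to $C\eps\bar N_{[\ell]}(t)$.
\item If $\ell=1$ and $g$ is regular, then $|\partial_{\{1\}}\E g(Y_t)|\le CN_{\{1\}}(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: The product process.}
We work in the commutative algebra $\mathbb A=\mathbb C[\theta_1,\dots,\theta_\ell]/(\theta_1^2,\dots,\theta_\ell^2)$. The \emph{jet} of a function $f(\theta)$ is $\sum_S\theta_S\partial_Sf$. By the Leibniz rule, the jet of a product is the product of the jets. A subscript $S$ denotes the coefficient of $\theta_S$. In this proof, $Y$ is the solution at $\theta=0$.

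Let $\mathbf b$ and $\mathbf h$ be the jets of $b^\lambda$ and $h$. Expand $\mathbf b(x,y)=\sum_\iota\mathbf a_\iota(x)e_\iota(y)$, where $e_\iota$ runs through the real trigonometric basis, scaled by $(1+|\text{frequency}|)^{-k-d}$. Since $b$ is smooth,
\[
\sum_\iota\|e_\iota\|_{C^k}^2\le C,\qquad\sum_\iota\|\mathbf a_{\iota,S}\|^2_{C^k}\le C\bar N_S(t)^2 .
\]
Take an independent copy $\tilde B$ of $B$. Take also independent complex Brownian motions $W^{i\iota}$, normalized so that the complex-bilinear covariations are $[W,W]_t=0$ and $[W,\overline W]_t=t$. Set
\[
\dd\Xi^{i\iota}=\eps^{-1/2}\,\dd\overline W{}^{i\iota}+\sigma^{-1}\mathbf a_\iota(Y^i)\cdot(\dd B^i+\ii\,\dd\tilde B^i).
\]
All covariations among the processes $\Xi^{i\iota}$ vanish.

We look for $\mathbb A$-valued distributions $\rho^i=\delta_{Y^i}+\nu^i$, where $\nu^i$ has mass zero and $\nu^i_\emptyset=0$. Put
\[
\mathbf D^i=\mathbf b[\gamma+\mathbf h]+\sum_jA_{ij}\mathbf b[\rho^j],\qquad D^i=\mathbf D^i_\emptyset .
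\]
The field $D^i$ is real, does not depend on $\nu$, and is bounded in $C^{k+2}$. At time $s$, let $\rho^i$ be the jet of $\delta_{x_i(\theta)}$. At later times we require
\begin{equation}\label{eq:nu}
\begin{split}
\dd\nu^i={}&\Big(\tfrac{\sigma^2}2\Delta\nu^i-\nabla\cdot\big(\mathbf D^i\rho^i-D^i\delta_{Y^i}\big)\Big)\dd t
-\sqrt\eps\sum_\iota\nabla\cdot(\mathbf a_\iota\nu^i)\,\dd W^{i\iota}\\
&+\sum_\iota\big(e_\iota-\langle\rho^i,e_\iota\rangle\big)\rho^i\,\sum_jA_{ji}\,\dd\Xi^{j\iota}.
\end{split}
\end{equation}
Note that
\begin{equation}\label{eq:cov}
\big(e_\iota-\langle\rho^i,e_\iota\rangle\big)\rho^i=\big(e_\iota-e_\iota(Y^i)\big)\nu^i-\langle\nu^i,e_\iota\rangle(\delta_{Y^i}+\nu^i).
\end{equation}
Hence the right-hand side of \eqref{eq:nu} has mass zero, and its coefficient of $\theta_\emptyset$ vanishes.

\medskip\noindent\emph{Step 2: Existence and moments.}
Let $T$ be as in Lemma \ref{lem:one}, and choose $c$ with $e^{RcT}\le3/2$. Then
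\begin{equation}\label{eq:slow}
\bar N_S(u)\le\tfrac32\bar N_S(u')\quad\text{for }u\le u'\le u+T .
\end{equation}
Cut $[s,t]$ into consecutive intervals of length $T$, the last possibly shorter. Let $1/q_S=\sum_{l\in S}1/q_l$. For random vectors, write $\|U\|_{(q)}=(\E|U|_q^q)^{1/q}$. We prove by induction on $|S|$ that $\nu_S$ exists and that, on each interval $I=[t',t'']$ of the subdivision,
\begin{equation}\label{eq:mom}
\big\|(\cX(\nu^i_S))_i\big\|_{(q_S)}\le C\bar N_S(t'').
\end{equation}

For $U=\nu_S$, the coefficient of $\theta_S$ in \eqref{eq:nu} reads
\[
\dd U^i=\big(\tfrac{\sigma^2}2\Delta U^i-\nabla\cdot(D^iU^i)+f^i(U)+\tilde f^i\big)\dd t+\big(g^i(U)+\tilde g^i\big)\dd\mathcal W,
\]
where $\mathcal W$ lists all the real Brownian motions. The terms $f,g$ are linear in $U$, and $\tilde f,\tilde g$ involve only $\nu_{S'}$ with $S'\subsetneq S$. Explicitly, $f^i(U)=-\nabla\cdot(b^\lambda[(AU)^i]\delta_{Y^i})$. By \eqref{eq:cov} and \eqref{eq:A},
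\begin{gather*}
\|f^i(U)\|_{-k-1}\le C\|(AU)^i\|_{-k},\\
\|g^i(U)\|_{-k}^2\le C\eps\|U^i\|^2_{-k+1}+C\eps^{-1}\sum_jA_{ji}^2\,\|U^i\|^2_{-k}\le C\eps\|U^i\|^2_{-k+1}.
\end{gather*}
We apply \eqref{eq:A} in the Hilbert space $L^2(I;\cH^{-k})$, which \eqref{eq:exp} permits, and obtain
\begin{equation}\label{eq:small}
\|\cY(f(U),g(U))\|_{(q_S)}\le C\eps^{2/\bar q}\|\cX(U)\|_{(q_S)} .
\end{equation}

For the remaining terms, write $\cX^i_{S'}=\cX(\nu^i_{S'})$ and $\cX^i_\emptyset=1$. Expanding the products in \eqref{eq:nu} gives
\[
\cY(\tilde f^i,\tilde g^i)\le C\sum\bar N_{S_1}(t'')\,\cX^i_{S_2}\Big(\cX^i_{S_3}+\sum_j|A_{ij}|\cX^j_{S_3}\Big),
\]
where the sum is over disjoint unions $S=S_1\cup S_2\cup S_3$ with $S_2\ne S$ and $S_3\ne S$. H\"older's inequality and the induction hypothesis yield $\|\cY(\tilde f,\tilde g)\|_{(q_S)}\le C\bar N_S(t'')$.

For small $\eps$, Lemma \ref{lem:one}(ii) and \eqref{eq:small} show that Picard iteration on $I$ is a contraction for the norm $\|\cX(\cdot)\|_{(q_S)}$. This constructs $U$ and gives
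\begin{equation}\label{eq:local}
\|\cX(U)\|_{(q_S)}\le C\big(\|U_{t'}\|_{(q_S)}+\bar N_S(t'')\big),
\end{equation}
where the entries of $U_{t'}$ are measured in $\cH^{-k}$.

If $t''=t'+T$, split $U^i$ into the unforced solution started from $U^i_{t'}$ and the forced solution started from zero. Apply Lemma \ref{lem:one}(i) to the first and Lemma \ref{lem:one}(ii) to the second. With \eqref{eq:small} and \eqref{eq:local}, this gives
\[
\|U_{t''}\|_{(q_S)}\le\big(\tfrac14+C\eps^{2/\bar q}\big)\|U_{t'}\|_{(q_S)}+C\bar N_S(t'')\le\tfrac12\|U_{t'}\|_{(q_S)}+C\bar N_S(t'').
\]
Initially, $\|U^i_s\|_{-k}\le C\prod_{l\in S}|v^i_l|$, so $\|U_s\|_{(q_S)}\le CN_S(s)$. Iterating and using \eqref{eq:slow}, we get $\|U_{t'}\|_{(q_S)}\le C\bar N_S(t')$ at every left endpoint. Now \eqref{eq:local} gives \eqref{eq:mom}.

\medskip\noindent\emph{Step 3: Representation of the law.}
We claim that
\begin{equation}\label{eq:rep}
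\E\big[\rho^1_t\otimes\dots\otimes\rho^n_t\big]\ \text{ is the jet of the law of the driven system at time }t .
\end{equation}
Let $\phi_1,\dots,\phi_n$ be smooth. Add It\^o's formula for $\phi_i(Y^i)$ to \eqref{eq:nu}. We find that $\langle\rho^i,\phi_i\rangle$ has drift $\langle\rho^i,\frac{\sigma^2}2\Delta\phi_i+\mathbf D^i\cdot\nabla\phi_i\rangle$ and local martingale part $P^i+Q^i$, where
\begin{align*}
\dd P^i&=\sigma\nabla\phi_i(Y^i)\cdot\dd B^i+\sqrt\eps\sum_\iota\langle\nu^i,\mathbf a_\iota\cdot\nabla\phi_i\rangle\,\dd W^{i\iota},\\
\dd Q^i&=\sum_\iota\big(\langle\rho^i,e_\iota\phi_i\rangle-\langle\rho^i,e_\iota\rangle\langle\rho^i,\phi_i\rangle\big)\sum_jA_{ji}\,\dd\Xi^{j\iota}.
\end{align*}
For $i\ne j$, we have $[P^i,P^j]=[Q^i,Q^j]=0$ and
\begin{align*}
\frac{\dd}{\dd t}[P^i,Q^j]&=A_{ij}\sum_\iota\langle\rho^i,\mathbf a_\iota\cdot\nabla\phi_i\rangle\big(\langle\rho^j,e_\iota\phi_j\rangle-\langle\rho^j,e_\iota\rangle\langle\rho^j,\phi_j\rangle\big)\\
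&=A_{ij}\big\langle\rho^i\otimes\rho^j,\mathbf b(x,y)\cdot\nabla\phi_i(x)\phi_j(y)\big\rangle-A_{ij}\big\langle\rho^i,\mathbf b[\rho^j]\cdot\nabla\phi_i\big\rangle\langle\rho^j,\phi_j\rangle .
\end{align*}
In It\^o's formula for $\prod_i\langle\rho^i,\phi_i\rangle$, the last term cancels the contribution of $\sum_jA_{ij}\mathbf b[\rho^j]$ to the drift. The drift of the product is thus $\langle\bigotimes_i\rho^i,\mathbf L_t\bigotimes_i\phi_i\rangle$, where $\mathbf L_t$ is the jet of the generator of \eqref{eq:Y}.

Each coefficient of $\bigotimes_i\rho^i$ is a sum of products of Dirac masses and factors $\nu_{S'}^i$ with disjoint sets $S'$. By \eqref{eq:mom} and \eqref{eq:exp}, its supremum over time is integrable. The local martingale part of the product is therefore a martingale. So both objects in \eqref{eq:rep} solve the forward equation of $\mathbf L_t$, first against product functions and then, by Fourier expansion, against all smooth functions. Their initial values agree. This equation is a triangular linear parabolic system with spatially smooth coefficients, and uniqueness for it proves \eqref{eq:rep}.

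\medskip\noindent\emph{Step 4: Conclusion.}
By \eqref{eq:rep},
\[
\partial_{[\ell]}\langle\cE_t,\phi\rangle=\sum\E\,\frac1n\sum_i\big\langle\rho^i_{S_2}\otimes(A\rho_{S_3})^i,\ \mathbf b_{S_1}(x,y)\cdot\nabla\phi(x)\big\rangle,
\]
summed over disjoint unions $[\ell]=S_1\cup S_2\cup S_3$. Each pairing is at most $C\bar N_{S_1}(t)\|\phi\|_{k+1}\|\rho^i_{S_2}\|_{-k}\|(A\rho_{S_3})^i\|_{-k}$. H\"older's inequality and \eqref{eq:mom} give the first bound in (i). If $\sum_l1/q_l\le1/2$, then every $q_S\ge2$, and the first inequality in \eqref{eq:A} gains a factor $\eps$.

For (ii), \eqref{eq:rep} gives $\partial_{\{1\}}\E g(Y_t)=\E\sum_i\langle\nu^i_{\{1\}},g(Y^1_t,\dots,\cdot\,,\dots,Y^n_t)\rangle$, with the free variable in position $i$. Since $\nu^i$ has mass zero, the $i$-th term is at most $Cn^{-1}\|\nu^i_{\{1\}}\|_{-k}$, and \eqref{eq:mom} applies.
\end{proof}

Any two configurations are joined by a segment whose direction has bounded entries. So changing $x$ changes $\E g(Y_t)$ by at most $Ce^{-c(t-s)}$ for regular $g$, and changes $\cE_t$ by at most $C\eps e^{-c(t-s)}$. If $h$ is defined on $(-\infty,t]$, the Markov property then shows that the law of $Y_t$ has a limit as $s\to-\infty$, independent of $x$. We write $\cE_t(*;h)$ for the corresponding limit of $\cE_t$.

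\section{The reduced equation}\label{sec:red}

Proposition \ref{prop:resp} remains true if $c$ is decreased. With $\Pi'=\mathrm{id}-\Pi$, we may thus assume that
\begin{equation}\label{eq:semi}
\|e^{t\LL}\Pi'\|_{-k\to-k}+\sqrt t\,\|e^{t\LL}\Pi'\|_{-k-1\to-k}\le Ce^{-2ct},\qquad t>0 .
\end{equation}
Put $c_1=c\min(1/R,\kappa/32)$. On the range of $\Pi$ the semigroup grows polynomially, so
\begin{equation}\label{eq:semic}
\|e^{t\LL}\Pi\|_{-k-1\to-k}\le Ce^{c_1|t|/2},\qquad t\in\R .
\end{equation}
In terms of $m=\mu-\gamma$, equation \eqref{eq:MKV} reads $\dot m=\LL m+\mathcal Q(m)$, where
\[
\mathcal Q(m)=-\nabla\cdot\big(b^0[m]\,m+(b^\lambda-b^0)[\gamma+m]\,(\gamma+m)\big)\in\cH^{-k-1}.
\]
For $\delta\le1/2$, let $\chi(m)=\chi_0(\|m\|_{-k}^2/\delta^2)\,m$, where $\chi_0$ is smooth with values in $[0,1]$, equals one on $[0,1]$, and vanishes on $[4,\infty)$. The Lipschitz constant of $\chi$ does not depend on $\delta$. We study mild solutions of the equation with memory
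\begin{equation}\label{eq:mem}
\dot m_t=\LL m_t+F_t(x;m),\qquad F_t(x;m):=\mathcal Q(\ch\i(m_t))+\frac\vartheta\eps\,\cE_t(x;\chi(m)).
\end{equation}
Here $|\lambda|\le\delta$, $\eps\le\delta$ and $0\le\vartheta\le\delta$. The value of interest is $\vartheta=\eps$, and the other values serve to compare it with $\vartheta=0$. We write $DF$ for the derivative with respect to the path $m$.

\begin{lemma}\label{lem:F}\leavevmode
\begin{enumerate}[\rm(i)]
\item With $C$ independent of $\delta$,
\begin{gather*}
\|F_t\|_{-k-1}\le C\delta,\qquad\|DF_t[w]\|_{-k-1}\le C\delta\|w\|^*_t,\\
\|F_t(x;m)-F_t(x';m)\|_{-k-1}\le Ce^{-c(t-s)} .
\end{gather*}
\item On an interval $[s,0]$ or $[0,t]$, take a family of data as in Section \ref{sec:resp}, with $m(\theta)$ in place of $h(\theta)$ and $|v_l|_{q_l}+|\partial_l\lambda|\le1$. Assume either that $\vartheta=\eps$, or that all $v_l$ vanish and $\vartheta$ is affine in $\theta$ with $|\partial_l\vartheta|\le1$. If $\|\partial_{S'}m_u\|_{-k}\le C_1e^{|S'|c_1|u|}$ for all $u$ and all nonempty $S'\subsetneq S$, then
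\[
\|\partial_SF_u-DF_u[\partial_Sm]\|_{-k-1}\le C(\delta,C_1)\,e^{|S|c_1|u|}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On the ball of radius $2\delta$, both $\mathcal Q$ and its derivative in $m$ are $O(\delta)$. So (i) follows from Proposition \ref{prop:resp}(i) with $\ell\le1$.

The difference in (ii) is $\partial_SF_u$ computed for the family $m(\theta)-\theta_S\partial_Sm$. For this family and $h=\chi(m)$, the chain rule gives $\|\partial_{S'}h_u\|_{-k}\le Ce^{|S'|c_1|u|}$ for all $S'\subset S$. Since $Rc_1\le c$, the same bound holds for $\bar N_{S'}(u)$. Now apply Proposition \ref{prop:resp}(i). When the $v_l$ vanish we take $q_l=\bar q$, and the improved bound cancels the factor $1/\eps$.
\end{proof}

We use two solution operators:
\begin{align*}
(\mathcal I^+f)_t&=\int_0^te^{(t-u)\LL}f_u\,\dd u, &&t\ge0,\\
(\mathcal I^-f)_t&=\int_{-\infty}^te^{(t-u)\LL}\Pi'f_u\,\dd u-\int_t^0e^{(t-u)\LL}\Pi f_u\,\dd u, &&t\le0 .
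\end{align*}
By \eqref{eq:semi}, \eqref{eq:semic} and Lemma \ref{lem:F}(i), for $1\le j\le R$ and small $\delta$,
\begin{equation}\label{eq:contr}
\|\mathcal I^\pm DF\|\le C\delta\le\tfrac12\quad\text{for the norm }\sup_te^{-jc_1|t|}\|w_t\|_{-k} .
\end{equation}
We fix $\delta$ small enough for \eqref{eq:contr} and for two similar absorptions below, all of which involve constants independent of $\delta$. Other constants may depend on $\delta$.

\begin{lemma}[The manifold]\label{lem:man}
There are $M_\xi,V_\xi$ and a center manifold $(M,V)$, all with bounded derivatives of orders $1,\dots,r$, that satisfy Theorem \ref{thm:red}{\rm(i)}. Let $\varphi_t$ be the flow of $V_\xi(\cdot,\lambda)$. For every $z$, the path $m^*_t(z)=M_\xi(\varphi_tz,\lambda)$ solves \eqref{eq:mem} on $\R$ with $x=*$ and $\vartheta=\eps$. Moreover, $\Pi'M_\xi$ is bounded and
\begin{equation}\label{eq:flow}
\|D^j\varphi_t\|_\infty\le Ce^{jc_1|t|},\qquad j=1,2,3 .
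\end{equation}
\end{lemma}

\begin{proof}
The Lipschitz bound implied by \eqref{eq:contr} passes to the limit $x=*$. So the equation
\[
m_t=e^{t\LL}z+\big(\mathcal I^-F(*;m)\big)_t,\qquad t\le0,
\]
has a unique solution $m^*$ with $\sup_te^{-c_1|t|}\|m^*_t\|_{-k}<\infty$. Since $F$ is bounded, so is $\Pi'm^*$. Define
\[
M^\vartheta(z,\lambda)=m^*_0,\qquad V^\vartheta(z,\lambda)=\LL z+\Pi F_0(*;m^*).
\]

To prove smoothness, solve the same equation on $[s,0]$, starting the driven system from a fixed configuration at time $s$ and setting $F=0$ before $s$. By the implicit function theorem, the solution $m^s$ is $C^R$ in $(z,\lambda,\vartheta)$. Differentiate the equation, absorb the top-order term by \eqref{eq:contr}, and bound the rest by Lemma \ref{lem:F}(ii). By induction, the derivatives of $m^s_t$ and $F_t(m^s)$ of order $1\le j\le R$ are bounded by $Ce^{jc_1|t|}$, uniformly in $s$.

The two versions of $F_u$ differ by at most $Ce^{-c(u-s)}$ for $u\ge s$, and by at most $C$ for $u<s$. Both bounds are at most $Ce^{-c_1|s|}e^{c_1|u|}$. Hence $m^s-m^*$ has weighted norm $O(e^{-c_1|s|})$. It follows that $M^\vartheta$ and $V^\vartheta$ have bounded continuous derivatives of orders $1,\dots,R-1=r+1$ in $(z,\lambda,\vartheta)$.

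For $t\le0$, the shifted path $m^*_{t+\cdot}$ is the solution associated with $\Pi m^*_t$. Thus $\Pi m^*_t$ is an integral curve of $V^\vartheta$, and $m^*_t=M^\vartheta(\Pi m^*_t,\lambda)$. Since $V^\vartheta$ is globally Lipschitz, we obtain solutions on all of $\R$.

Let $(M_\xi,V_\xi)$ correspond to $\vartheta=\eps$ and $(M,V)$ to $\vartheta=0$. The second pair does not involve $\xi$, and it is the usual center manifold of \eqref{eq:MKV}. Integrating the $\vartheta$-derivative gives Theorem \ref{thm:red}(i). Finally, $z\mapsto V_\xi(z,\lambda)-\LL z$ has Lipschitz constant $C\delta$. For small $\delta$, \eqref{eq:flow} follows from \eqref{eq:semic} and variation of constants.
\end{proof}

From now on $\vartheta=\eps$. Let $\pi_{z,\lambda}$ be the law at time zero of the driven system started at $-\infty$ with input $\chi(m^*(z))$. For a configuration $x$, let $m^x$ be the solution on $[0,\infty)$ of
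\begin{equation}\label{eq:mx}
m^x_t=e^{t\LL}(\mu^x-\gamma)+\big(\mathcal I^+F(x;m^x)\big)_t,
\end{equation}
with starting time $s=0$. It exists and is $C^R$ in $(x,\lambda)$ by \eqref{eq:contr}. Put $z_t(x)=\Pi m^x_t$, and let $Y^x$ be the driven system started from $x$ with input $\chi(m^x)$.

\begin{lemma}[Attraction]\label{lem:attr}\leavevmode
\begin{enumerate}[\rm(i)]
\item For affine families $(x(\theta),\lambda(\theta))$, exponents as in \eqref{eq:exp}, and $S\neq\emptyset$,
\[
\|\partial_Sm^x_t\|_{-k}+\|\partial_S[F_t(x;m^x)]\|_{-k-1}\le Ce^{|S|c_1t}\prod_{l\in S}\big(|v_l|_{q_l}+|\partial_l\lambda|\big).
\]
\item With $z=z_t(x)$ and for regular $g$,
\[
\|m^x_t-M_\xi(z,\lambda)\|_{-k}+|\dot z_t(x)-V_\xi(z,\lambda)|+|\E g(Y^x_t)-\langle\pi_{z,\lambda},g\rangle|\le Ce^{-ct/2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By homogeneity, we may normalize each factor on the right to one. H\"older's inequality gives $\|\partial_S\mu^x\|_{-k}\le C$. The claim follows by induction from \eqref{eq:mx}, \eqref{eq:contr} and Lemma \ref{lem:F}.

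(ii) Fix $t$. Let $\tilde m_u=m^*_{u-t}(z)$ and $w=m^x-\tilde m$, and set $a=\sup_{0\le u\le t}e^{cu/2}\|w_u\|_{-k}$. Then $\Pi w_t=0$ and $\|\Pi'w_0\|_{-k}\le C$. By the Markov property, $F_u(*;\tilde m)$ is an average of $F_u(x';\tilde m)$ over configurations $x'$ at time zero. So Lemma \ref{lem:F}(i) gives
\[
\|F_u(x;m^x)-F_u(*;\tilde m)\|_{-k-1}\le C(\delta a+1)e^{-cu/2}.
\]
Integrate the equation for $\Pi'w$ forward from $0$, and the equation for $\Pi w$ backward from $t$. By \eqref{eq:semi} and \eqref{eq:semic}, we get $a\le C(\delta a+1)$, so $a\le C$ for small $\delta$. This bounds the first two terms. For the third, use Proposition \ref{prop:resp}(ii) to change the input from $\chi(m^x)$ to $\chi(\tilde m)$, and then to change the initial configuration.
\end{proof}

The next lemma connects \eqref{eq:mem} with the original particle system.

\begin{lemma}[Approximate backward equation]\label{lem:gen}
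On $[0,\infty)\times\cU$, the map $(t,x)\mapsto m^x_t$ is continuously differentiable in $t$, and
\[
\|(\partial_t-L)m^x_t\|_{-k}+\sum_i\|\nabla_{x_i}m^x_t\|^2_{-k}\le Cn^{-1+\kappa/4}e^{2c_1t}.
\]
\end{lemma}

\begin{proof}
Let $e$ run over the $nd$ coordinate vectors, and put $1/q=1-2/\bar q$. Then $|e|_q=n^{-1+2/\bar q}\le n^{-1+\kappa/8}$. By Lemma \ref{lem:attr}(i),
\begin{equation}\label{eq:coord}
\|\partial_em^x_t\|_{-k}\le Cn^{-1+\kappa/8}e^{c_1t}.
\end{equation}
This bounds the second term.

Fix $x\in\cU$. For small $u$ the cutoff is inactive on $[0,u]$. There, $\gamma+m^x$ solves the linear equation \eqref{eq:mean} with $h=m^x$, so $m^x_u=\E\mu^{Y^x_u}-\gamma$. By the Markov property, the shifted path $m=m^x_{u+\cdot}$ solves
\[
m_t=e^{t\LL}\big(\E\mu^{Y^x_u}-\gamma\big)+\big(\mathcal I^+\E F(Y^x_u;m)\big)_t .
\]
On bounded time intervals, the right-hand side is $C^1$ in $(u,m)$, by It\^o's formula, and is a contraction in $m$. We may therefore differentiate at $u=0$:
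\[
\partial_tm^x=e^{\cdot\LL}L^0\mu^x+\mathcal I^+\big(DF[\partial_tm^x]+L^0F\big).
\]
Here $L^0$ is the generator of $Y^x$ at time zero, acting on the first argument of $F$. The solution of this linear equation is continuous in $(t,x)$. At the point $x$,
\[
L^0=L+\frac1n\sum_ib^\lambda(x_i,x_i)\cdot\nabla_{x_i}.
\]

Now apply $L$ to \eqref{eq:mx} and subtract. The function $w=(\partial_t-L)m^x$ satisfies
\[
w=e^{\cdot\LL}(L^0-L)\mu^x+\mathcal I^+\big(DF[w]+f\big),
\]
where
\[
f=(L^0-L)F-\sigma^2\sum_e(\partial_eDF)[\partial_em^x]-\frac{\sigma^2}2\sum_eD^2F[\partial_em^x,\partial_em^x].
\]
The operator $L^0-L$ is a derivative in a direction whose entries are $O(1/n)$. Hence $(L^0-L)\mu^x$ and $(L^0-L)F$ are $O(1/n)$. By Lemma \ref{lem:F}(ii), with exponents $(q,\bar q)$, and by \eqref{eq:coord}, each term in the two sums has norm at most $Cn^{-2+\kappa/4}e^{2c_1t}$ at time $t$. Summing over $e$ and applying \eqref{eq:contr} with $j=2$ completes the proof.
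\end{proof}

\section{Proof of Theorem \ref{thm:red}}\label{sec:pf1}

Part (i) is contained in Lemma \ref{lem:man}. Let $t_n=(2/c)\log n$, so that $e^{-ct_n/2}=1/n$ and $e^{4c_1t_n}\le n^{\kappa/4}$. Define
\[
Z_t(x)=\varphi_{-t}(z_t(x)),\qquad Z=Z_{t_n},\qquad\Sigma_\xi(z,\lambda)=\langle\pi_{z,\lambda},\Gamma\rangle .
\]
A symmetry acts isometrically on $\cH^{-k}$ and commutes with $\LL$, $\mathcal Q$, $\chi$ and the driven dynamics. Part (v) follows from the uniqueness of $m^*$ and $m^x$.

\medskip\noindent\emph{Step 1: The drift.}
For $x\in\cU$, Lemmas \ref{lem:gen} and \ref{lem:attr}(ii) give
\[
Lz_{t_n}=V_\xi(z_{t_n},\lambda)+O\big(n^{-1+\kappa/4}e^{2c_1t_n}\big).
\]
We apply the chain rule, using \eqref{eq:flow}, the gradient bound in Lemma \ref{lem:gen}, and the identity $D\varphi_{-t}\,V_\xi=V_\xi\circ\varphi_{-t}$. The result is $LZ=V_\xi(Z,\lambda)+O(n^{-1+\kappa/2})$, which implies \eqref{eq:closed}.

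\medskip\noindent\emph{Step 2: The gradient.}
Let $G_t=\partial_tZ_t=D\varphi_{-t}(z_t)(\dot z_t-V_\xi(z_t,\lambda))$. By Lemma \ref{lem:attr} and \eqref{eq:flow}, for all $x$ and $v$,
\[
|G_t|\le Ce^{c_1t-ct/2},\qquad|\partial_vG_t|\le Ce^{5c_1t}|v|_{4/3},\qquad|\partial_v^2G_t|\le Ce^{5c_1t}|v|_4^2 .
\]
On the line $x+\R v$ we use the inequality $\|f'\|_\infty^2\le C\|f\|_\infty\|f''\|_\infty$. The first and third bounds then give $|\partial_vG_t|\le Ce^{3c_1t-ct/4}|v|_4$. By duality and H\"older's inequality,
\[
n|\nabla G_t|^2=|n\nabla G_t|_2^2\le|n\nabla G_t|_{4/3}\,|n\nabla G_t|_4\le Ce^{8c_1t-ct/4}\le Ce^{-ct/8}.
\]
Integrating in time, we obtain
\begin{equation}\label{eq:trunc}
|Z-Z_T|+\sqrt n\,|\nabla Z-\nabla Z_T|\le Ce^{-cT/16},\qquad0\le T\le t_n .
\end{equation}
Since $Z_0(x)=\langle\mu^x-\gamma,\psi\rangle$, taking $T=0$ shows that $Z$ and $\Gamma$ are bounded.

Next, let $a=\eps+|\lambda|+\|\mu^x-\gamma\|_{-k}$ and fix $T$. On $[0,T]$, Gronwall's inequality gives $\|m^x\|_{-k}\le C_Ta$. Along this path $\|DF\|\le C_Ta$, and the derivative of $F$ in its first argument is at most $C\eps|v|_2$. Therefore
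\[
\partial_vz_T=e^{T\LL}\partial_vZ_0+O(C_Ta|v|_2).
\]
By part (i), $Z_T=O(C_Ta)$ and $D\varphi_{-T}(z_T)=e^{-T\LL}+O(C_Ta)$. Hence $\sqrt n|\nabla Z_T-\nabla Z_0|\le C_Ta$. Let $a\to0$, which forces $n\to\infty$, and then let $T\to\infty$ in \eqref{eq:trunc}. As $n\sigma^2\nabla Z_0\nabla Z_0^\top\to\Sigma$, this completes (ii).

\medskip\noindent\emph{Step 3: The empirical measure.}
Fix $t$ and $T\le\min(t,t_n)$. Apply It\^o's formula on $[t-T,t]$, up to $\tau$, to the processes
\[
u\mapsto m^{X_u}_{t-u}\qquad\text{and}\qquad u\mapsto\varphi_{t-u}(Z(X_u)).
\]
By Lemma \ref{lem:gen}, Steps 1 and 2, and \eqref{eq:flow}, their total drifts and quadratic variations are at most $Cn^{-1+\kappa}$. A continuous Hilbert-valued martingale started at zero, with quadratic variation at most $a$, exceeds $y$ in norm with probability at most $C\exp(-y^2/(Ca))$ \cite{KS}. So on $\{t<\tau\}$, outside an event of probability $C\exp(-n^\kappa/C)$,
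\begin{equation}\label{eq:track}
\big\|\mu^n_t-\gamma-m_T^{X_{t-T}}\big\|_{-k}+\big|Z(X_t)-\varphi_T(Z(X_{t-T}))\big|\le Cn^{-1/2+\kappa}.
\end{equation}
Take $T=t_n$. We have $\varphi_{t_n}(Z(x))=z_{t_n}(x)$, and $m^x_{t_n}=M_\xi(z_{t_n}(x),\lambda)+O(1/n)$. This proves the inequality in (iii) at time $t$.

A union bound extends it to a grid of mesh $1/n$ in $[t_n,n]$. Before $\tau$, both $\mu^n$ and $Z(X)$ have bounded drift and quadratic variation rate $O(1/n)$. By the same martingale inequality, with probability tending to one they move by less than $n^{-1/2}$ between grid points. This proves (iii).

\medskip\noindent\emph{Step 4: The covariance.}
Lemma \ref{lem:attr}(i) gives
\[
|\partial_v\partial_{v'}Z_T|\le C_T|v|_2|v'|_4,\qquad|\partial_v\partial_\lambda Z_T|\le C_T|v|_2 .
\]
On the torus, $|x-x'|_4\le C|x-x'|_1^{1/4}$. Together with \eqref{eq:trunc}, this shows that $\Gamma$ has a modulus of continuity independent of $n$ and $\xi$ for the metric $|x-x'|_1+|\lambda-\lambda'|$.

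By inf-convolution, each entry of $\Gamma$ is uniformly close to a function that is Lipschitz for $|\cdot|_1$. Mollify this function in every variable, at a fixed small scale. We conclude that, to any prescribed accuracy, each entry of $\Gamma$ is a bounded multiple of a regular function. It suffices to prove (iv) with $\Gamma$ replaced by a regular $g$, and $\Sigma_\xi$ by $g^*(z,\lambda)=\langle\pi_{z,\lambda},g\rangle$. The function $g^*$ is Lipschitz, by Proposition \ref{prop:resp}(ii) and the derivative bounds in the proof of Lemma \ref{lem:man}.

Fix $T$, condition on $X_{t-T}=x$, and drive $Y^x$ by the Brownian increments that drive $X$ after time $t-T$. Up to an error $O(1/n)$ in the drift of each particle, $X$ solves \eqref{eq:Y} with the random input $\mu^n-\gamma$. Before $\tau$, this input equals $\chi(\mu^n-\gamma)$. The drift in \eqref{eq:Y} is Lipschitz for $|\cdot|_2$, uniformly in $n$. Gronwall's inequality and \eqref{eq:track} thus give
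\[
\E\big[|X_t-Y^x_T|_2\mathbf 1_{\{t<\tau\}}\big]\to0 .
\]
The same Lipschitz bound shows that the driven semigroup applied to $g$ has gradient at most $C_T/\sqrt n$. By It\^o's formula, $g(Y^x_T)$ has variance at most $C_T/n$. So by Lemma \ref{lem:attr}(ii), on $\{t<\tau\}$,
\[
g(X_t)=g^*(z_T(x),\lambda)+O(e^{-cT/2})+o(1)
\]
in probability. Finally, applying $\Pi$ in \eqref{eq:track} and in (iii) gives $z_T(x)=Z(X_t)+o(1)$. Letting $n\to\infty$ and then $T\to\infty$ proves (iv). \qed

\section{Proof of Theorem \ref{thm:crit}}\label{sec:pf2}

We replace the subscript $\xi^n$ by $n$, and write $c'$ for small positive constants. We may enlarge $\mathcal K$ so that it contains a neighborhood of $\gamma$.

\medskip\noindent\emph{Step 1: Normal form.}
For small $\eps$ and $\lambda$, there are coordinates $y=H_{n,\lambda}(z)$ on a fixed neighborhood of zero in which $V_n$ becomes
\begin{equation}\label{eq:NF}
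\Lambda_n(\lambda)\,y-\beta_n(\lambda)|y|^2y+O(|y|^4).
\end{equation}
In case (P), equivariance gives this with $H_{n,\lambda}=\mathrm{id}$ and real coefficients. In case (H), the implicit function theorem gives a zero of $V_n(\cdot,\lambda)$ near the origin. We center there, diagonalize the linear part, and remove the nonresonant quadratic and cubic terms by a polynomial change of variables \cite[Section 3.5]{Kuz}. The coefficients of this transformation are smooth functions of the zero and of the third-order Taylor polynomial at it.

In both cases, Theorem \ref{thm:red}(i) shows that $H_{n,\lambda}$, $\Lambda_n$ and $\beta_n$ are within $C\eps$ of their mean field counterparts, with two derivatives in $\lambda$. In particular, $\re\Lambda_n'\ge c'$ and $\re\beta_n\ge c'$ near zero, and $\re\Lambda_n$ has a unique zero $\lambda^c_n=O(\eps)$ there. Define
\[
\gamma_n(\lambda)=\gamma+M_n\big(H_{n,\lambda}^{-1}(0),\lambda\big).
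\]
Evaluating at $\lambda=\lambda^c_n$ and $y=0$, define also
\begin{gather*}
\ii\omega_n=\Lambda_n,\qquad\alpha_n=\Lambda_n',\qquad\beta_n=\beta_n(\lambda^c_n),\qquad I_n=D_y(M_n\circ H_n^{-1}),\\
\tilde\Sigma_n=DH_n\,\Sigma_n\,DH_n^\top,\qquad\varsigma_n^2=\tr\tilde\Sigma_n/p .
\end{gather*}
All the asserted bounds on these quantities follow, except the one on $\varsigma_n$, which is proved in Step 5.

\medskip\noindent\textit{Step 2: Confinement.}
By Theorem \ref{thm:red}(ii), we can choose $\delta_2<\delta$ so that the following hold whenever $\|\mu^x-\gamma\|_{-k}\le\delta_2$ and $\eps,\lambda$ are small. The point $Z(x)$ lies in the neighborhood of Step 1, the remainder in \eqref{eq:NF} is at most $\frac12\re\beta_n(\lambda)|y|^3$, and $\tilde\Gamma=DH_{n,\lambda}(Z)\,\Gamma\,DH_{n,\lambda}(Z)^\top$ has trace at least $c'$.

Since $\gamma$ is asymptotically stable at $\lambda=0$, it attracts compact subsets of its basin uniformly. Denote by $\mathcal B_a$ the closed ball of probability measures of radius $a$ around $\gamma$. There are $\delta_3<\delta_2/2$ and $T$ such that solutions of \eqref{eq:MKV} started in $\mathcal B_{\delta_3}$ stay in $\mathcal B_{\delta_2/2}$, and solutions started in $\mathcal K\cup\mathcal B_{\delta_3}$ lie in $\mathcal B_{\delta_3/2}$ at time $T$.

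Choose $\delta_1$, and then $\eps_1$, so that $C_T(\eps_1+\delta_1)\le\delta_3/2$ in Lemma \ref{lem:finite} and $|\lambda^c_n|\le\delta_1/2$. Apply that lemma on successive intervals of length $T$. Since $\log T_n=o(n)$, with probability tending to one
\begin{equation}\label{eq:conf}
\|\mu^n_t-\gamma\|_{-k}<\delta_2\qquad\text{for all }t\in[T,2T_n].
\end{equation}

\medskip\noindent\emph{Step 3: Upper bounds.}
Fix $u_0\ge0$, and move the origin of time to $T_n-(u_0+2)\sqrt n$. Let $\tau'$ be the first time after this origin at which the inequality in \eqref{eq:conf} fails. Put $y_t=H_{n,\lambda_n}(Z(X_t))$. By \eqref{eq:closed}, before $\tau'$,
\begin{equation}\label{eq:y}
\dd y=f_t\,\dd t+\dd\mathcal M,\qquad
f_t=\Lambda_n(\lambda_n)y-\beta_n(\lambda_n)|y|^2y+O(|y|^4+n^{-7/8}),
\end{equation}
where the martingale $\mathcal M$ has covariation rate $\tilde\Gamma(X_t)/n$.

Let $\upsilon=\re\Lambda_n(\lambda_n)$, which has the sign and the order of $\lambda_n-\lambda^c_n$. By Young's inequality,
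\begin{equation}\label{eq:rad}
\upsilon|y|^2-C|y|^4-Cn^{-7/6}\le y\cdot f_t\le\upsilon|y|^2-c'|y|^4+Cn^{-7/6}.
\end{equation}
Let $S(t)=\E[|y_t|^2\mathbf 1_{\{t<\tau'\}}]$. Killing at $\tau'$ can only decrease this quantity. So It\^o's formula and Jensen's inequality give $S'\le2\upsilon S-c'S^2+C/n$ in the sense of distributions. By comparison,
\begin{equation}\label{eq:second}
S(t)\le C\big(\upsilon^++n^{-1/2}\big),\qquad t\ge\sqrt n .
\end{equation}
If $s=-\infty$, integrating again over $[\sqrt n,2\sqrt n]$ gives $S(2\sqrt n)=o(n^{-1/2})$.

By Theorem \ref{thm:red}(iii), with probability tending to one, for $\sqrt n\le t<\min(\tau',n)$,
\begin{equation}\label{eq:lift}
\mu^n_t-\gamma_n(\lambda_n)=M_n\big(H^{-1}_{n,\lambda_n}(y_t),\lambda_n\big)-M_n\big(H^{-1}_{n,\lambda_n}(0),\lambda_n\big)+O(n^{-3/8}).
\end{equation}
Since $\Pi M_n(z,\lambda)=z$, the main term has norm comparable to $|y_t|$. Taking $u_0=0$ proves (i) and the upper bound in (ii).

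\medskip\noindent\emph{Step 4: The lower bound in {\rm(ii)}.}
Suppose $\sqrt n\,\upsilon\to\infty$. Let $\Phi(y)=(|y|^2+a)^{-1/2}$, where $a=C_1/(n\upsilon)$ and $C_1$ is a large constant. By \eqref{eq:rad} and $\Phi^2\le1/a$, for large $n$ the drift of $\Phi(y_t)$ is
\begin{align*}
-\Phi^3\Big(y\cdot f_t+\frac{\tr\tilde\Gamma}{2n}-\frac{3\Phi^2\,y^\top\tilde\Gamma y}{2n}\Big)
&\le-\Phi^3\Big(\frac\upsilon2|y|^2+\frac{c'}n\Big)+C|y|\\
&\le-c'\upsilon\,\Phi+C|y| .
\end{align*}
Integrating over $[\sqrt n,2\sqrt n]$ and using \eqref{eq:second}, we find
\[
\E\big[\Phi(y_{2\sqrt n})\mathbf 1_{\{2\sqrt n<\tau'\}}\big]\le a^{-1/2}e^{-c'\upsilon\sqrt n}+C\upsilon^{-1/2}\le C\upsilon^{-1/2}.
\]
As $a/\upsilon\to0$, Markov's inequality gives $\PP(|y_{2\sqrt n}|\le\theta\sqrt\upsilon)\le C\theta+o(1)$ for every $\theta>0$. With \eqref{eq:lift}, this proves (ii).

\medskip\noindent\emph{Step 5: The critical window.}
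Let $s\in\R$. In the original time variable, set
\[
\zeta^n_u=n^{1/4}e^{-\ii\omega_n\sqrt n\,u}\,y_{T_n+\sqrt n\,u}.
\]
By \eqref{eq:y}, its drift before $\tau'$ is $\alpha_ns\,\zeta^n-\beta_n|\zeta^n|^2\zeta^n+o(1)$, uniformly for bounded $\zeta^n$. Its covariation rate is $\tilde\Gamma$, conjugated by the rotation $e^{-\ii\omega_n\sqrt n\,u}$.

By \eqref{eq:second} and Theorem \ref{thm:red}(iv), $\tilde\Gamma(X_{T_n+\sqrt nu})-\tilde\Sigma_n\to0$ in probability for each $u$. By boundedness, the convergence also holds in $L^1(\dd u\otimes\PP)$ on bounded intervals, on the event \eqref{eq:conf}. At these times, \eqref{eq:lift} gives $\|\mu^n-\gamma\|_{-k}\le C\eps+o(1)$. The last assertion of Theorem \ref{thm:red}(ii) then yields the stated bound on $\varsigma_n-\varsigma$, after decreasing $\eps_1$ if necessary.

In case (P), $\tilde\Sigma_n$ commutes with all orthogonal maps, so it equals $\varsigma_n^2\,\mathrm{id}$. In case (H), $\omega_n$ is bounded away from zero, and the fast rotation averages $\tilde\Sigma_n$ to $\varsigma_n^2\,\mathrm{id}$. In both cases, the covariation of $\zeta^n$ over $[u,u']$ is $\varsigma_n^2(u'-u)\,\mathrm{id}+o(1)$ in probability.

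Take a subsequence along which the coefficients converge. By \eqref{eq:second}, $\zeta^n_{-u_0}$ is tight. Equation \eqref{eq:Landau} is well posed and does not explode. The convergence of drifts and covariations therefore implies \cite[Theorem 7.4.1]{EK} that $\zeta^n$ is tight on $[-u_0,\infty)$, and that every limit solves \eqref{eq:Landau}. Since $u_0$ is arbitrary, every limit is a solution on $\R$, and it satisfies $\sup_u\E|\zeta_u|^2<\infty$ by \eqref{eq:second}.

The diffusion \eqref{eq:Landau} is elliptic and dissipative, so it converges to its invariant law uniformly over bounded sets of starting points. Every limit is thus the stationary solution. A Taylor expansion of \eqref{eq:lift} now gives the first assertion of (iii). \qed

\appendix
\section{Proofs of Lemmas \ref{lem:one} and \ref{lem:finite}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:one}]
(i) Fix a realization of $D$, and consider the dual backward equation $\partial_t\phi+\frac{\sigma^2}2\Delta\phi+D\cdot\nabla\phi=0$. A diffusion on $\T^d$ with bounded drift has time-one transition density bounded below. So the oscillation of $\phi$ contracts by a fixed factor per unit of backward time. The terminal oscillation is at most $C\|\phi_T\|_k$. Parabolic energy estimates bound $\|\phi_0\|_k$, modulo constants, by $C$ times the oscillation of $\phi_1$. Since $U$ has mass zero, (i) follows by duality for large $T$.

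(ii) Existence and uniqueness follow from the variational theory in the triple $\cH^{-k+1}\subset\cH^{-k}\subset\cH^{-k-1}$ \cite[Chapter 3]{RL} and localization. The energy identity gives
\[
\dd\|U\|^2_{-k}+\tfrac{\sigma^2}2\|U\|^2_{-k+1}\dd t\le C\big(\|U\|_{-k}^2+\|f\|^2_{-k-1}+\|g\|^2_{-k}\big)\dd t+\dd\mathcal M,
\]
with $[\mathcal M]_T\le4\cX(U)^2\cY(f,g)^2$. By Gronwall's inequality,
\[
\cX(U)^2\le C\big(\|U_0\|_{-k}^2+\cY(f,g)^2+\sup|\mathcal M|\big).
\]
The Burkholder--Davis--Gundy inequality bounds $\E\sup|\mathcal M|^{q/2}$ by $C\E[\cX^{q/2}\cY^{q/2}]$. After localization, Young's inequality proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
Let $w=\mu^n-\mu$ and $\phi=(1-\Delta)^{-k}w$, so that $\|\phi\|_k=\|w\|_{-k}\le C$. Write the drift of $X^i$ as $b^0[\mu^n](X^i)+v^i$. Then
\[
|v^i|\le C|\lambda|+C\Big\|\sum_j(\xi_{ij}-\tfrac1n)\delta_{X^j}\Big\|_{-k},
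\]
so $|v|_2\le C(\eps+|\lambda|)$ by \eqref{eq:gap}. By It\^o's formula, $\frac12\|w\|^2_{-k}$ has drift
\[
\big\langle w,\tfrac{\sigma^2}2\Delta\phi+b^0[\mu^n]\cdot\nabla\phi\big\rangle+\big\langle\mu,b^0[w]\cdot\nabla\phi\big\rangle+\frac1n\sum_iv^i\cdot\nabla\phi(X^i)+O(1/n).
\]
This is at most $C(\|w\|_{-k}^2+\eps^2+|\lambda|^2)$. The martingale part has quadratic variation at most $CT/n$, so it stays below $\eps^2$ with the stated probability. Gronwall's inequality finishes the proof.
\end{proof}

\end{document}
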